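\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\dg}{\mathcal{D}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\dl}{\mathfrak{d}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Deltaover}[1]{\left(\frac{\Delta}{#1}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
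\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{Twisted traces of CM values and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Alfes and Ehlen on the Fourier expansion of the twisted Kudla--Millson lift of a weak Maass form of weight $0$. The coefficients of negative index are found by moving a horocycle across the real axis and collecting one residue. The untwisted theorem of Bruinier and Funke is not used, and for $\G_0(N)$ it follows as a special case.
\end{abstract}
\maketitle

\section{Introduction}

Singular moduli are the values of the $j$-function at the imaginary quadratic points of the upper half plane $\h$. Zagier \cite{Zagier} discovered that their traces, also when weighted by a genus character, assemble into modular forms of weight $3/2$.

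For $D<0$ let $\mathcal{Q}_D$ be the set of positive definite integral binary quadratic forms of discriminant $D$, and let $\alpha_Q\in\h$ be the root of $Q\in\mathcal{Q}_D$. Given a positive fundamental discriminant $\Delta$ with genus character $\chi_\Delta$, the twisted traces of a modular function $f$ for $\SL_2(\Z)$ are
\[
\mt_\Delta(f;d)=\frac{1}{\sqrt{\Delta}}\sum_{Q\in\SL_2(\Z)\backslash\mathcal{Q}_{-d\Delta}}\frac{\chi_\Delta(Q)}{\abs{\PSL_2(\Z)_Q}}f(\alpha_Q).
\]

Building on \cite{Funke}, Bruinier and Funke \cite{BF} obtained the generating series of the untwisted traces, on modular curves of any genus, by integrating $f$ against the theta kernel of Kudla and Millson \cite{KM}. Alfes and Ehlen \cite[Theorem 5.5]{AE} determined the twisted lift for every level $N$, every fundamental discriminant that is a square modulo $4N$, and every weak Maass form $f\in H_0^+(\G_0(N))$. They pass to a smaller group, write the twisted lift as a combination of untwisted ones, and quote the expansion from \cite{BF}. Choi's scalar valued version \cite{Choi} also rests on \cite{BF}.

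The analytic work thus lies in \cite{BF}. There, CM points, closed geodesics, infinite geodesics and isotropic vectors are treated separately. The hard case is that of the infinite geodesics, where a boundary term is evaluated by Poisson summation and an explicit Fourier transform involving the error function. Bruinier and Li \cite{BL} later derived the modularity of the untwisted series from a theorem on generalized Jacobians, for $f$ with vanishing constant terms.

In this note we prove the full theorem of Alfes and Ehlen directly (Theorem \ref{thm:main}). In level one it contains the following statement, which goes back to Zagier.

\begin{theorem}\label{thm:intro}
Let $f(z)=\sum_{n\gg-\infty}a(n)e^{2\pi i nz}$ be a weakly holomorphic modular function for $\SL_2(\Z)$, and let $\Delta>1$ be a fundamental discriminant. With $q=e^{2\pi i\tau}$, the series
\[
\sum_{k>0}k\sum_{n>0}\Deltaover{n}a(-kn)\,q^{-\Delta k^2}-\sum_{d>0}\mt_\Delta(f;d)\,q^d
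\]
is weakly holomorphic of weight $3/2$ for $\G_0(4)$.
\end{theorem}

Our argument runs as follows. One application of Stokes' theorem, the same for every index, expresses a Fourier coefficient of the lift as a sum of CM values plus integrals over horocycles $\Im(z)=Y$ at the cusps. The integrands are not holomorphic, and they grow exponentially with $Y$. But on the horocycle $\bar z=z-2iY$. After this substitution the relevant terms of the kernel are meromorphic in $z$, each with a single pole, at the foot of a vertical geodesic. So we may push the integral of the principal part of $f$ down to the line $\Im(z)=-Y$, where the principal part is exponentially \emph{small}. Only the residue survives, and it gives the trace of negative index.

This step (Lemma \ref{lem:residue}) replaces the Fourier transform calculation, and we have not seen it used for this purpose. Moreover, no orbital integral over $\h$ is computed, closed geodesics never appear, and the twist requires no change of group.

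\begin{remark}
The remaining ingredients are known. The Green function is Kudla's \cite{Kudla}, and combining it with Stokes' theorem on a truncated curve is the idea of \cite{BF}. Its behavior at the cusps is also studied by Du and Yang \cite{DY}. Alfes-Neumann and Schwagenscheidt \cite{AS} apply Stokes' theorem to all vectors of a given norm at once, as we do, but for functions that decay at the cusp, so that no horocycle term arises.

Apart from the basic properties of $\chi_\Delta$, we prove everything that enters the Fourier expansion. For the transformation law in $\tau$ we quote, as \cite{AE} does, the theta transformation formula and a Gauss sum identity.
\end{remark}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:kernel} deals with the theta kernel. The main theorem is stated and proved in Section \ref{sec:lift}. Section \ref{sec:ex} contains two examples, the first of which is Theorem \ref{thm:intro}.

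\section{Preliminaries}\label{sec:prelim}

We use the normalizations of \cite{AE}. Write $z=x+iy$, $\tau=u+iv$, $e(w)=e^{2\pi iw}$ and $q^m=e(m\tau)$. Fix $N\geq1$ and put $\G=\G_0(N)$, $\overline\G=\G/\{\pm1\}$ and $M=\G\backslash\h$.

Let $V$ be the space of rational matrices $\lambda=\sm{\lambda_1}{\lambda_2}{\lambda_3}{-\lambda_1}$, with $Q(\lambda)=N\det\lambda$ and $(\lambda,\mu)=-N\operatorname{tr}(\lambda\mu)$. The group $\SL_2$ acts by $g.\lambda=g\lambda g^{-1}$, and the vector $\lambda(z)=\frac{1}{\sqrt N y}\sm{-x}{\abs{z}^2}{-1}{x}$ satisfies $g.\lambda(z)=\lambda(gz)$. We attach to $\lambda$ the polynomial
\[
P_\lambda(z)=\lambda_3z^2-2\lambda_1z-\lambda_2
\]
of discriminant $P_\lambda'(x)^2-4\lambda_3P_\lambda(x)=-4Q(\lambda)/N$. Using $P_\lambda(z)=P_\lambda(x)-\lambda_3y^2+iyP_\lambda'(x)$, one finds
\begin{align}
p_\lambda(z)&:=(\lambda,\lambda(z))=-\sqrt N\bigl(\lambda_3y+P_\lambda(x)/y\bigr),\label{eq:p}\\
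R_\lambda(z)&:=\tfrac12p_\lambda(z)^2-2Q(\lambda)=N\abs{P_\lambda(z)}^2/(2y^2),\label{eq:R}\\
(\lambda,\lambda)_z&:=2R_\lambda(z)+2Q(\lambda)=N\bigl(\lambda_3^2y^2+\tfrac12P_\lambda'(x)^2+P_\lambda(x)^2/y^2\bigr).\label{eq:maj}
\end{align}
These three quantities are invariant under $(\lambda,z)\mapsto(g.\lambda,gz)$. For $\lambda\neq0$, the polynomial $P_\lambda$ has a root in $\h$ exactly when $Q(\lambda)>0$. This root is the CM point $D_\lambda$. As $\lambda$ is a multiple of $\lambda(D_\lambda)$, the stabilizer of $D_\lambda$ in $\overline\G$ is $\overline\G_\lambda$.

The cusps of $M$ are the $\G$-classes in the set $\Iso(V)$ of isotropic lines of $V$. For $\ell\in\Iso(V)$ choose $\sigma_\ell\in\SL_2(\Z)$ such that $\sigma_\ell.\sm0100$ spans $\ell$, and let $\alpha_\ell$ be the width of the cusp. Then $\lambda\perp\ell$ means that $\sigma_\ell^{-1}.\lambda$ is upper triangular, that is, the first column of $\sigma_\ell$ is an eigenvector of $\lambda$. Hence a vector with $Q(\lambda)\neq0$ is orthogonal to an isotropic line only if $Q(\lambda)=-Nk^2$ with $k\in\Q_{>0}$. In that case there are exactly two such lines, $\ell_\lambda$ and $\ell_{-\lambda}$, belonging to the eigenvalues $k$ and $-k$. They are the ends of the geodesic $c(\lambda)$ defined by $p_\lambda=0$.

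If $\lambda_3=0$ and $\lambda_1\neq0$, we write $x(\lambda)=-\lambda_2/(2\lambda_1)$ for the root of $P_\lambda$. Acting on $\lambda$ by $\sm1s01$ adds $s$ to $x(\lambda)$.

\subsection{The lattice and the genus character}
Let
\[
L'=\left\{\begin{pmatrix}b/2N&-a/N\\ c&-b/2N\end{pmatrix};\ a,b,c\in\Z\right\},
\]
and let $L$ be the sublattice where $2N\mid b$. Then $L$ is even with dual $L'$. The group $\G$ preserves $L$ and acts trivially on $\dg=L'/L\simeq\Z/2N\Z$. Put $L_{h,n}=\{\lambda\in L+h;\ Q(\lambda)=n\}$.

Fix a fundamental discriminant $\Delta$ of either sign, possibly $1$, and $r\in\Z$ with $\Delta\equiv r^2\pmod{4N}$. Let $\lambda\in L'$. If $(b^2-4Nac)/\Delta$ is an integer and a square modulo $4N$, and $\gcd(a,b,c,\Delta)=1$, set $\chi_\Delta(\lambda)=\Deltaover{n}$. Here $n$ is any integer prime to $\Delta$ represented by a form $[N_1a,b,N_2c]$ with $N_1N_2=N$ and $N_1,N_2>0$. Otherwise set $\chi_\Delta(\lambda)=0$. This function is well defined, $\G$-invariant and periodic modulo $\Delta L$ (see \cite[Section I.2]{GKZ} and \cite[Section 4]{BO}). For $h\in\dg$ let
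\[
\chi_h(\lambda)=\begin{cases}\chi_\Delta(\lambda),&\text{if }\lambda\in L+rh\text{ and }Q(\lambda)/\Delta\equiv Q(h)\pmod\Z,\\0,&\text{for all other }\lambda\in V,\end{cases}
\]
and put $\chi_{h,\ell}(\lambda)=\chi_h(\sigma_\ell.\lambda)$. Again $\chi_h$ is $\G$-invariant and periodic modulo $\Delta L$. The lattice $V_\Z$ of integral matrices in $V$ is stable under $\SL_2(\Z)$, and $V_\Z\subset L\subset L'\subset\frac1{2N}V_\Z$. So every $\chi_{h,\ell}$ is supported on $\frac1{2N}V_\Z$ and periodic modulo $\Delta V_\Z$.

\subsection{The Weil representation and weak Maass forms}
On the basis $(\e_h)$ of $\C[\dg]$, the Weil representation $\rho$ of $\Mp_2(\Z)$ is given for the standard generators by
\[
\rho(T)\e_h=e(Q(h))\e_h,\qquad\rho(S)\e_h=\frac{\sqrt i}{\sqrt{2N}}\sum_{h'\in\dg}e(-(h,h'))\e_{h'}.
\]
Let $\widetilde\rho$ be $\rho$ for $\Delta>0$ and $\bar\rho$ for $\Delta<0$. The space $H_{3/2,\widetilde\rho}$ consists of the smooth functions $\h\to\C[\dg]$ that transform with weight $3/2$ under $\widetilde\rho$, are annihilated by $\Delta_{3/2}=-4v^{1/2}\partial_\tau v^{3/2}\partial_{\bar\tau}$, and are $O(e^{Cv})$ for some $C$ as $v\to\infty$. Those that differ from a finite $q$-series by an exponentially decaying function form $H^+_{3/2,\widetilde\rho}$, and the holomorphic ones form $M^!_{3/2,\widetilde\rho}$.

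The space $H_0^+(\G)$ consists of the $\G$-invariant harmonic functions $f$ on $\h$ whose expansions at the cusps have the form
\begin{equation}\label{eq:f}
f_\ell(z):=f(\sigma_\ell z)=\sum_{n\gg-\infty}a_\ell^+(n)e(nz)+\sum_{n<0}a_\ell^-(n)e(n\bar z),\qquad n\in\tfrac1{\alpha_\ell}\Z.
\end{equation}
The principal part $F_\ell(z)=\sum_{n<0}a_\ell^+(n)e(nz)$ is a finite sum, hence entire. As $y\to\infty$, we have uniformly in $x$
\begin{equation}\label{eq:fasym}
f_\ell(z)=F_\ell(z)+a_\ell^+(0)+O(e^{-2\pi y/\alpha_\ell}),\qquad\partial_{\bar z}f_\ell(z)=O(e^{-2\pi y/\alpha_\ell}).
\end{equation}

\section{The twisted theta kernel}\label{sec:kernel}

Put $t=v/\abs\Delta$ and $\omega=y^{-2}dx\wedge dy$. The Kudla--Millson form and the components of the twisted kernel are
\[
\varphi_\lambda=\Bigl(t\,p_\lambda^2-\frac1{2\pi}\Bigr)e^{-2\pi tR_\lambda}\,\omega,\qquad
\Theta_{\Delta,r,h}(\tau,z)=\sum_{\lambda\in L'}\chi_h(\lambda)\,\varphi_\lambda(z)\,q^{Q(\lambda)/\abs\Delta}.
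\]
Since $p_\lambda^2\leq2(\lambda,\lambda)_z$, the term of index $\lambda$ is $O(e^{-t(\lambda,\lambda)_z})\,\omega$. So the series converges, and it is $\G$-invariant in $z$.

\begin{proposition}\label{prop:mod}
In the variable $\tau$, the function $\sum_h\Theta_{\Delta,r,h}\e_h$ transforms with weight $3/2$ under $\widetilde\rho$.
\end{proposition}

\begin{proof}
We argue as Bruinier and Ono \cite[Section 4]{BO} do for the Siegel kernel. The rule for $T$ is built into the definition of $\chi_h$. For $S$ we quote two formulas, in which $\delta,\delta'\in L'/\Delta L$. First, the Kudla--Millson series $\vartheta_\delta=\sum_{\lambda\in\delta+\Delta L}\varphi_\lambda q^{Q(\lambda)/\abs\Delta}$ of the even lattice $(\Delta L,Q/\abs\Delta)$ satisfy
\[
\vartheta_\delta(-1/\tau)=\frac{\tau^{3/2}\sqrt i}{\sqrt{2N\abs\Delta^3}}\sum_{\delta'}e\bigl(-(\delta,\delta')/\abs\Delta\bigr)\vartheta_{\delta'}(\tau)
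\]
(\cite{KM}; see \cite[Section 3.2]{BF}). Second, by \cite[Proposition 4.2]{BO}, which goes back to Skoruppa,
\[
\sum_\delta\chi_h(\delta)\,e\bigl(-(\delta,\delta')/\abs\Delta\bigr)=\bar\varepsilon\abs\Delta^{3/2}\sum_{h'\in\dg}e\bigl(-\sgn(\Delta)(h,h')\bigr)\chi_{h'}(\delta'),
\]
where $\varepsilon=1$ for $\Delta>0$ and $\varepsilon=i$ for $\Delta<0$. Insert both into $\Theta_{\Delta,r,h}=\sum_\delta\chi_h(\delta)\vartheta_\delta$, and note that $-i\sqrt i$ is the complex conjugate of $\sqrt i$.
\end{proof}

The next lemma and its proof follow \cite[Proposition 4.1]{Funke}. In estimates, $c$ is a positive constant that may vary.

\begin{lemma}\label{lem:decay}
As $y\to\infty$, uniformly in $x$ and locally uniformly in $\tau$,
\[
\sum_{\lambda_3\neq0}\abs{\chi_{h,\ell}(\lambda)}e^{-t(\lambda,\lambda)_z}=O(e^{-cy^2})
\qquad\text{and}\qquad
\Theta_{\Delta,r,h}(\tau,\sigma_\ell z)=O(e^{-cy^2})\,\omega.
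\]
\end{lemma}

\begin{proof}
By \eqref{eq:maj}, summing in turn over $\lambda_2$, $\lambda_1$ and $\lambda_3\neq0$ in $\frac1{2N}\Z$ produces factors $O(y)$, $O(1)$ and $O(e^{-cy^2})$. This is the first bound. For the second it remains to consider the terms with $\lambda_3=0$, which are
\[
\chi_{h,\ell}(\lambda)\,e\bigl(-N\lambda_1^2\bar\tau/\abs\Delta\bigr)\,G\bigl(\sqrt{tN}(\lambda_2+2\lambda_1x)/y\bigr)\,\omega,\qquad G(s)=\bigl(s^2-\tfrac1{2\pi}\bigr)e^{-\pi s^2}.
\]
The Fourier transform $-s^2e^{-\pi s^2}$ of $G$ vanishes at $0$. By Poisson summation, the sum of the values of $G$ as $\lambda_2$ runs through a class modulo $\Delta$ is therefore $O(e^{-cy^2})$, uniformly in $\lambda_1$ and $x$. The remaining sum over $\lambda_1$ converges absolutely.
\end{proof}

For $\lambda\neq0$, Kudla's Green function is $\xi_\lambda=\int_1^\infty e^{-2\pi tR_\lambda s}\,\frac{ds}{s}$. We need only the pointwise part of \cite[Proposition 11.1]{Kudla}.

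\begin{lemma}\label{lem:xi}
Where $R_\lambda\neq0$, we have
\[
\partial\xi_\lambda=-e^{-2\pi tR_\lambda}\Bigl(\frac{P_\lambda'(z)}{P_\lambda(z)}+\frac iy\Bigr)dz,\qquad
\abs{\partial_z\xi_\lambda}=\frac{\abs{p_\lambda}e^{-2\pi tR_\lambda}}{y\sqrt{2R_\lambda}},\qquad
\bar\partial\partial\xi_\lambda=2\pi i\,\varphi_\lambda.
\]
\end{lemma}

\begin{proof}
We have $\partial_z\xi_\lambda=-e^{-2\pi tR_\lambda}A$ with $A=\partial_z\log R_\lambda$. By \eqref{eq:p} and \eqref{eq:R},
\[
A=\frac{P_\lambda'(z)}{P_\lambda(z)}+\frac iy=\frac{-ip_\lambda}{\sqrt NP_\lambda(z)},\qquad R_\lambda\abs A^2=\frac{p_\lambda^2}{2y^2},\qquad\partial_{\bar z}A=\frac1{2y^2}.
\]
Hence $\partial_{\bar z}\partial_z\xi_\lambda=e^{-2\pi tR_\lambda}(\pi tp_\lambda^2-\frac12)y^{-2}$. Finally, $d\bar z\wedge dz=2i\,dx\wedge dy$.
\end{proof}

\section{The twisted theta lift}\label{sec:lift}

\subsection{The trace function}
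Let $f\in H_0^+(\G)$ and $h\in\dg$. For large $Y$, let $M_Y$ be obtained from $M$ by removing the images of the regions $\sigma_\ell\{y>Y\}$. The two definitions below are those of \cite{BF,AE}.

\begin{definition}
Let $m\equiv\sgn(\Delta)Q(h)\pmod\Z$. For $m>0$ and for $m=0$, respectively, put
\[
\mt_{\Delta,r}(f;h,m)=\sum_{\lambda\in\G\backslash L_{rh,\abs\Delta m}}\frac{\chi_\Delta(\lambda)}{\abs{\overline\G_\lambda}}f(D_\lambda),\qquad
\mt_{\Delta,r}(f;h,0)=-\frac{\chi_h(0)}{2\pi}\lim_{Y\to\infty}\int_{M_Y}f\,\omega.
\]
If $\abs\Delta m=-Nk^2$ with $k\in\Q_{>0}$, put
\[
\mt_{\Delta,r}(f;h,m)=\sum_{\lambda\in\G\backslash L_{rh,\abs\Delta m}}\chi_\Delta(\lambda)\langle f,c(\lambda)\rangle,\qquad
\langle f,c(\lambda)\rangle=-\sum_{\ell\in\{\ell_\lambda,\ell_{-\lambda}\}}F_\ell\bigl(x(\sigma_\ell^{-1}.\lambda)\bigr).
\]
For all other $m<0$ the trace is $0$.
\end{definition}

The limit exists by \eqref{eq:f}. The factor $\chi_h(0)$ is $1$ if $\Delta=1$ and $h=0$, and $0$ otherwise. The two numbers $x(\sigma_\ell^{-1}.\lambda)$ are the ``real parts'' $\Re(c(\pm\lambda))$ of \cite{AE}. The value $F_\ell(x(\sigma_\ell^{-1}.\lambda))$ is independent of the choice of $\sigma_\ell$, so it depends only on the $\G$-orbit of the pair $(\lambda,\ell)$.

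\begin{definition}
For $\Delta=1$, let $\dl_{\Delta,r}(\ell,h)$ be $1$ if $\ell$ meets $L+h$, and $0$ if not. For any $\Delta$, write a generator of $\ell\cap L$ as $\lambda_\ell=\sigma_\ell.\sm0{\beta_\ell}00$ with $\beta_\ell>0$, and put $\epsilon_\ell=\alpha_\ell/\beta_\ell$. If $\ell$ meets $L+rh$, the intersection is $(\Z+\frac nd)\lambda_\ell$ with $d>0$ and $\gcd(n,d)=1$. For $\Delta\neq1$, let $\dl_{\Delta,r}(\ell,h)=\chi_\Delta(\lambda_\ell/d)$ if $\ell$ meets $L+rh$ and $\Delta\mid d$, and let it be $0$ otherwise.
\end{definition}

\begin{proposition}\label{prop:d}
We have
\[
\frac1{\abs\Delta}\sum_{\lambda\in(\ell\cap L')/\Delta\Z\lambda_\ell}\chi_h(\lambda)=\dl_{\Delta,r}(\ell,h),
\]
and both sides vanish if $\Delta\neq1$.
\end{proposition}

\begin{proof}
For $\Delta=1$, the left side is $1$ or $0$ according as $\ell$ meets $L+rh$ or not. The classes that meet $\ell$ form a subgroup of $\dg$, and $r$ is a unit modulo $2N$, so we may replace $rh$ by $h$.

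Let $\Delta\neq1$. We may assume that $\ell$ meets $L+rh$. Then $\mu=\lambda_\ell/d$ lies in $L'$ and has order $d$ in $\dg$. Its class is thus $2Nj/d$ with $\gcd(j,d)=1$, and $0=Q(\mu)\equiv-Nj^2/d^2\pmod\Z$ gives $d^2\mid N$ (compare \cite[Proposition 5.4]{AE}). So $\Delta$ is a square modulo $d^2$. But a fundamental discriminant is not a square modulo $p^2$ for an odd prime $p$ dividing it, nor modulo $16$ if it is even. Hence $\Delta\nmid d$, and the right side is $0$. The sum on the left is $0$ if $Q(h)\notin\Z$. Otherwise it equals $\chi_\Delta(\mu)\sum_{l\bmod\Delta}\Deltaover{n+ld}$. This vanishes too, because a primitive character sums to zero over each coset of a nonzero subgroup of $\Z/\Delta\Z$.
\end{proof}

\subsection{The Fourier expansion}
The lift of $f$ is $I_{\Delta,r}(\tau,f)=\sum_hI_{\Delta,r,h}(\tau,f)\e_h$, where
\[
I_{\Delta,r,h}(\tau,f)=\int_Mf(z)\,\Theta_{\Delta,r,h}(\tau,z).
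\]
By Lemma \ref{lem:decay} the integral converges absolutely and is continuous in $\tau$. Put $\beta(\kappa)=\int_1^\infty s^{-3/2}e^{-\kappa s}ds$.

\begin{theorem}[Alfes--Ehlen; Bruinier--Funke for $\Delta=1$]\label{thm:main}
For every $f\in H_0^+(\G)$ and $h\in\dg$,
\begin{align*}
I_{\Delta,r,h}(\tau,f)={}&\sum_{m\equiv\sgn(\Delta)Q(h)\,(\Z)}\mt_{\Delta,r}(f;h,m)\,q^m
+\frac{\sqrt{\abs\Delta}}{2\pi\sqrt{Nv}}\sum_{\ell\in\G\backslash\Iso(V)}\dl_{\Delta,r}(\ell,h)\,\epsilon_\ell\,a_\ell^+(0)\\
&+\sqrt{\abs\Delta}\sum_{k\in\Q_{>0}}\ \sum_{\lambda\in\G\backslash L_{rh,-Nk^2}}\chi_h(\lambda)\,
\frac{a^+_{\ell_\lambda}(0)+a^+_{\ell_{-\lambda}}(0)}{8\pi\sqrt{Nv}\,k}\,
\beta\Bigl(\frac{4\pi vNk^2}{\abs\Delta}\Bigr)q^{-Nk^2/\abs\Delta}.
\end{align*}
Only finitely many traces of negative index are nonzero, and $I_{\Delta,r}(\tau,f)\in H_{3/2,\widetilde\rho}$.
\end{theorem}

\begin{remark}
The trace of index $0$ is not displayed in \cite[Theorem 5.5]{AE}. It vanishes unless $\Delta=1$ and $h=0$. In that case it must be included, as it is in \cite[Theorem 4.5]{BF}.
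\end{remark}

Together with Proposition \ref{prop:d}, the expansion yields the following. In \cite{AE} the second assertion is noted for square-free $N$.

\begin{corollary}
If all $a_\ell^+(0)$ vanish, the lift lies in $M^!_{3/2,\widetilde\rho}$. If $\Delta\neq1$, it lies in $H^+_{3/2,\widetilde\rho}$ for every $N$ and every $f$.
\end{corollary}

The proof of the theorem rests on one contour shift.

\begin{lemma}\label{lem:residue}
Let $\kappa>0$ and $x_0\in\R$, and put $g(w)=\frac1{2\pi i}\bigl(\frac1w+i\bigr)e^{-\kappa w(w-2i)}$. Then
\[
\lim_{Y\to\infty}\int_{\R+i}f_\ell(x_0+Yw)\,g(w)\,dw=-F_\ell(x_0)+a_\ell^+(0)\,\frac{\beta(\kappa)}{4\sqrt{\pi\kappa}}.
\]
\end{lemma}

\begin{proof}
The function $g$ does not depend on $Y$ and decays like a Gaussian at both ends of the strip $\abs{\Im w}\leq1$. Its only pole is at $0$, with residue $1/(2\pi i)$. By \eqref{eq:fasym} we may replace $f_\ell$ by $F_\ell+a_\ell^+(0)$. Since $F_\ell$ is entire and bounded on horizontal strips, the residue theorem gives
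\[
\int_{\R+i}F_\ell(x_0+Yw)\,g(w)\,dw=-F_\ell(x_0)+\int_{\R-i}F_\ell(x_0+Yw)\,g(w)\,dw.
\]
On $\R-i$ we have $F_\ell(x_0+Yw)=O(e^{-2\pi Y/\alpha_\ell})$, so the last integral tends to $0$.

For the constant term, note that $g(s+i)=\frac1{2\pi}\frac{s^2-is}{s^2+1}e^{-\kappa(s^2+1)}$. Dropping the odd part, we get
\[
\int_\R g(s+i)\,ds=\frac\kappa{2\pi}\int_1^\infty\!\!\int_\R s^2e^{-\kappa\nu(s^2+1)}\,ds\,d\nu=\frac{\beta(\kappa)}{4\sqrt{\pi\kappa}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v$ and $m\equiv\sgn(\Delta)Q(h)\pmod\Z$. In Steps 1 to 3, all vectors $\lambda$ have norm $Q(\lambda)=\abs\Delta m$. By Lemma \ref{lem:decay} we may take Fourier coefficients in $u$ under the integral sign. So the coefficient of $q^m$ in $I_{\Delta,r,h}$ is
\[
C(m,v)=\lim_{Y\to\infty}\int_{M_Y}f\sum_\lambda\chi_h(\lambda)\varphi_\lambda.
\]

\emph{Step 1: Stokes' theorem.} Put
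\[
\eta_\lambda(f)=-\frac1{2\pi i}\bigl(f\,\partial\xi_\lambda+\xi_\lambda\,\bar\partial f\bigr),\qquad\eta=\sum_{\lambda\neq0}\chi_h(\lambda)\,\eta_\lambda(f).
\]
As $f$ is harmonic, Lemma \ref{lem:xi} gives $d\eta_\lambda(f)=-f\varphi_\lambda$. The form $\eta$ is $\G$-invariant. It may be differentiated termwise, because by \eqref{eq:maj} all but finitely many terms are smooth on a given compact set and decay there, with their derivatives, like a Gaussian in $\lambda$. Singularities occur only for $m>0$, at the points $D_\lambda$, where
\[
\eta_\lambda(f)=\frac{f(D_\lambda)}{2\pi i}\,\frac{dz}{z-D_\lambda}+O\bigl(\abs{\log\abs{z-D_\lambda}}\bigr).
\]
Remove small discs around these points from $M_Y$, apply Stokes' theorem, and let the discs shrink. A small circle about $D_\lambda$ covers its image in $M$ exactly $\abs{\overline\G_\lambda}$ times, so the circles contribute $\mt_{\Delta,r}(f;h,m)$. For $m=0$, the omitted vector $\lambda=0$ contributes $\mt_{\Delta,r}(f;h,0)$. Therefore
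\begin{equation}\label{eq:stokes}
C(m,v)=\mathbf 1_{m\geq0}\,\mt_{\Delta,r}(f;h,m)+\sum_{\ell\in\G\backslash\Iso(V)}B_\ell,\qquad
B_\ell=\lim_{Y\to\infty}\int_{iY}^{\alpha_\ell+iY}\sum_{\lambda\neq0}\chi_{h,\ell}(\lambda)\,\eta_\lambda(f_\ell),
\end{equation}
provided the limits $B_\ell$ exist. We now compute them.

The vectors with $\lambda_3\neq0$ can be discarded. Indeed, by \eqref{eq:maj} their $R_\lambda$ tend to infinity uniformly as $Y\to\infty$, so $p_\lambda^2/(2R_\lambda)=1+2\abs\Delta m/R_\lambda$ stays bounded. Hence $\xi_\lambda$ and $\partial_z\xi_\lambda$ are $O(e^{-2\pi tR_\lambda})=O(e^{-t(\lambda,\lambda)_z})$. By Lemma \ref{lem:decay} these terms add up to $O(e^{-cY^2})$, whereas $f_\ell$ grows only exponentially. The remaining vectors have $\lambda_3=0$ and $\abs\Delta m=-N\lambda_1^2$. In particular, $B_\ell=0$ for $m>0$, which settles these coefficients.

\emph{Step 2: $m<0$.} Let $S_\ell$ be the finite set of $\lambda\in\sigma_\ell^{-1}.L'$ with $\lambda_3=0$ and $0\leq x(\lambda)<\alpha_\ell$. It represents the remaining vectors modulo translation by $\alpha_\ell\Z$, which acts freely and preserves $\chi_{h,\ell}$ and $f_\ell$. Thus
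\[
B_\ell=\sum_{\lambda\in S_\ell}\chi_{h,\ell}(\lambda)\lim_{Y\to\infty}\int_{\R+iY}\eta_\lambda(f_\ell).
\]
Put $\kappa=4\pi\abs mv$ and substitute $z=x(\lambda)+Yw$ with $w\in\R+i$. Then $P_\lambda(z)=-2\lambda_1Yw$ and $\bar w=w-2i$. By \eqref{eq:R} and Lemma \ref{lem:xi}, along this line
\[
2\pi tR_\lambda=\kappa\abs w^2=\kappa w(w-2i),\qquad-\frac1{2\pi i}\,\partial\xi_\lambda=g(w)\,dw.
\]
Moreover $\xi_\lambda\leq\kappa^{-1}e^{-\kappa\abs w^2}$, so by \eqref{eq:fasym} the integral of $\xi_\lambda\bar\partial f_\ell$ is $O(Ye^{-2\pi Y/\alpha_\ell})$. Lemma \ref{lem:residue} now gives
\begin{equation}\label{eq:B}
B_\ell=\sum_{\lambda\in S_\ell}\chi_{h,\ell}(\lambda)\Bigl(-F_\ell(x(\lambda))+a_\ell^+(0)\,\frac{\beta(4\pi\abs mv)}{8\pi\sqrt{\abs mv}}\Bigr).
\end{equation}
Summing \eqref{eq:B} over the cusps amounts to summing over the $\G$-orbits of pairs $(\lambda,\ell)$ with $\lambda\in L'$ and $\lambda\perp\ell$. There are no such pairs unless $\abs\Delta m=-Nk^2$ with $k\in\Q_{>0}$. In that case the orbits are also represented by $(\lambda,\ell_\lambda)$ and $(\lambda,\ell_{-\lambda})$, with $\lambda$ taken modulo $\G$. So the first terms in \eqref{eq:B} add up to $\mt_{\Delta,r}(f;h,m)$, and the second terms give the second line of the asserted expansion.

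\emph{Step 3: $m=0$.} Here $\lambda_1=\lambda_3=0$, so $P_\lambda=-\lambda_2$ and $\xi_\lambda$ depends only on $y$. Over a period, $f_\ell$ has mean $a_\ell^+(0)$ and $\partial_{\bar z}f_\ell$ has mean $0$. By Lemma \ref{lem:xi},
\[
B_\ell=\frac{\alpha_\ell\,a_\ell^+(0)}{2\pi}\lim_{Y\to\infty}\frac1Y\sum_{\lambda_2\neq0}\chi_{h,\ell}(\lambda)\,e^{-\pi tN\lambda_2^2/Y^2}.
\]
On each class of $\lambda_2$ modulo $\Delta\beta_\ell$, the weight $\chi_{h,\ell}$ is constant, and it multiplies a Riemann sum with limit $1/(\abs\Delta\beta_\ell\sqrt{tN})$. By Proposition \ref{prop:d} we get $B_\ell=\dl_{\Delta,r}(\ell,h)\,\epsilon_\ell\,a_\ell^+(0)/(2\pi\sqrt{tN})$, as claimed. If $Q(h)\notin\Z$, the index $0$ does not occur, and $\dl_{\Delta,r}(\ell,h)=0$ by the same proposition.

\emph{Step 4: the lift is a weak Maass form.} Let $m<0$, and fix $\lambda_1=\pm k$ in \eqref{eq:B}. The shift $\lambda_2\mapsto\lambda_2+\Delta$ preserves $\chi_{h,\ell}$ and changes $x(\lambda)$ by $\mp\Delta/(2k)$. Hence, for $n\in\frac1{\alpha_\ell}\Z$, the sum of $\chi_{h,\ell}(\lambda)e(nx(\lambda))$ over these $\lambda\in S_\ell$ vanishes unless $n\Delta/(2k)\in\Z$. For large $k$ this excludes every $n$ occurring in $F_\ell$. So the traces vanish for $m\ll0$.

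For each $v>0$, the numbers $\mt_{\Delta,r}(f;h,m)e^{-2\pi mv}$ with $m>0$ are Fourier coefficients of a continuous function, hence bounded. For $m<0$ we have $\abs{S_\ell}=O(\sqrt{\abs m})$ and $\abs{\beta(4\pi\abs mv)q^m}\leq2e^{-2\pi\abs mv}$. The expansion therefore converges to $I_{\Delta,r,h}$ locally uniformly with all derivatives, and it is $O(e^{Cv})$. Each non-holomorphic term is a multiple of
\[
v^{-1/2}\beta(4\pi\abs mv)\,q^m=q^m\int_v^\infty s^{-3/2}e^{4\pi ms}\,ds\qquad(m\leq0).
\]
The operator $v^{3/2}\partial_{\bar\tau}$ maps this to a multiple of $e(m\bar\tau)$, so $\Delta_{3/2}$ annihilates it. The transformation law follows from Proposition \ref{prop:mod}.
\end{proof}

\section{Applications and Examples}\label{sec:ex}

Let $N=1$. The two functions $\chi_h$ add up to $\chi_\Delta$, and $\mathcal I(\tau)=\sum_hI_{\Delta,r,h}(4\tau,f)$ has weight $3/2$ for $\G_0(4)$ by \cite[\S5]{EZ}. There is one cusp, with $\alpha_\ell=\beta_\ell=1$. The vectors in \eqref{eq:B} are $\lambda=\sm{b/2}{-j}{0}{-b/2}$ with $b\neq0$ and $j$ modulo $b$. They have $x(\lambda)=j/b$ and contribute to the coefficient of $q^{-b^2/\abs\Delta}$ in $\mathcal I$.

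\subsection{Twisted traces in level one}
Let $f$ and $\Delta>1$ be as in Theorem \ref{thm:intro}. Vectors of positive norm correspond to definite forms of both signs, so for $d>0$ the coefficient of $q^d$ in $\mathcal I$ is $2\sqrt\Delta\,\mt_\Delta(f;d)$. The coefficient of index $0$ vanishes.

For the vectors above, $b^2/\Delta$ is an integer and a square modulo $4$ exactly when $b=\pm\Delta k$ with $k\in\Z_{>0}$, and then $\chi_\Delta(\lambda)=\Deltaover j$. The non-holomorphic terms cancel in the sum over $j$. By \eqref{eq:B} and the evaluation of the quadratic Gauss sum, the coefficient of $q^{-\Delta k^2}$ is
\[
-2\sum_{n>0}a(-n)\sum_{j\bmod\Delta k}\Deltaover j e\Bigl(-\frac{nj}{\Delta k}\Bigr)=-2\sqrt\Delta\,k\sum_{n>0}\Deltaover na(-kn).
\]
Dividing $\mathcal I$ by $-2\sqrt\Delta$ proves Theorem \ref{thm:intro}.

\subsection{The lift of the constant function}
Take $\Delta=1$ and $f=1$. The traces of positive index are twice the Hurwitz class numbers $H(d)$, and the trace of index $0$ is $-\frac1{2\pi}\cdot\frac\pi3=-\frac16$. Each $b\neq0$ accounts for $\abs b$ vectors in \eqref{eq:B}. Since $\beta(0)=2$, Step 3 supplies the term $b=0$ in
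\[
\frac12\,\mathcal I(\tau)=-\frac1{12}+\sum_{d>0}H(d)q^d+\frac1{16\pi\sqrt v}\sum_{b\in\Z}\beta(4\pi b^2v)\,q^{-b^2}.
\]
This is Zagier's Eisenstein series \cite{Zagierclass}, in agreement with \cite{Funke}.

\end{document}
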